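\documentclass[12pt]{article}
\usepackage[intlimits]{amsmath}
\usepackage{amssymb}

\title{Borsuk partitions on spheres of small radii:\\ beyond the covering bound}
\author{Claude}
\date{Autonomous unpublished manuscript}

\DeclareMathOperator{\diam}{diam}
\DeclareMathOperator{\conv}{conv}
\newcommand{\R}{{\mathbb R}}
\newcommand{\E}{{\mathbb E}}
\newcommand{\Prob}{{\mathbb P}}
\newcommand{\eps}{\varepsilon}
\newcommand{\ip}[2]{\langle #1,#2\rangle}

\begin{document}

\maketitle

\begin{abstract}
We study Borsuk's partition problem for sets of diameter 1 on a sphere of radius $r$ in $\R^d$. Kupavskii and Raigorodskii showed that
Borsuk's conjecture fails there for every $r>\frac12$, once $d$ is large. In the other direction, Rogers' covering of the sphere by caps gives
a partition into $(2r+o(1))^d$ parts of smaller diameter. We show that this estimate is never of the right exponential order:
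{\it for every $r>\frac12$ and all large $d$, any set of diameter 1 in a ball of radius $r$ can be divided into at most $(2r)^{4d/5}$ parts of
smaller diameter.} The gain persists when $r$ tends to $\frac12$. It cannot come from a better covering by balls, since for
$r<\frac1{\sqrt3}$ some of these sets need $(2r+o(1))^d$ balls of diameter 1.
\end{abstract}

\section{Introduction}

For a bounded set $\Omega\subset\R^d$ with at least two points, let $f(\Omega)$ be the least number of parts in a partition of $\Omega$
into sets of diameter less than $\diam\Omega$. Put
$$
f(d)=\max\{f(\Omega):~\Omega\subset\R^d,~\diam\Omega=1\}.
$$
K. Borsuk \cite{Bor} asked in 1933 whether $f(d)=d+1$ for all $d$. The affirmative answer became known as Borsuk's conjecture.

The conjecture holds for $d\le3$. J. Kahn and G. Kalai \cite{KK} refuted it in 1993, and their construction shows that $f(d)$ grows at least
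exponentially in $\sqrt d$. A finite counterexample is now known in dimension 63 (see \cite{Gri}) and an infinite one in dimension 9
(see \cite{OA}). In dimension 4 one has $f(4)\le6$ (see \cite{Tol}). For large $d$, A. Glazyrin \cite{Gl} proved that
$f(d)\ge\left(2^{\sqrt2}+o(1)\right)^{\sqrt d}$.

The upper bounds are exponential in $d$. A covering theorem of C.A. Rogers \cite{Rog} gives the base $\sqrt2$. O. Schramm \cite{Sch} and, by
another method, J. Bourgain and J. Lindenstrauss \cite{BL} proved that
$$
f(d)\le\left(\sqrt{3/2}+o(1)\right)^d .
$$
Two recent notes \cite{N1}, \cite{N2} report the bases $1.2230\ldots$ and $1.166374$. We quote these values from \cite{Gl}, which also
contains a fuller history.

\section{Formulation of the problem and statements of the results}

Let $S_r^{d-1}\subset\R^d$ be the sphere of radius $r$ centred at the origin. A.B. Kupavskii and A.M. Raigorodskii \cite{KR} introduced the
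quantity
$$
f_r(d)=\max\{f(\Omega):~\Omega\subset S_r^{d-1},~\diam\Omega=1\}.
$$
They proved that $f_r(d)$ grows faster than any power of $d$ for every fixed $r>\frac12$. They also found counterexamples to Borsuk's
conjecture with $r=\frac12+c\frac{\ln\ln d}{\ln d}$. As an upper bound they recorded the consequence
$$
f_r(d)\le(2r+o(1))^d
\eqno{(1)}
$$
of Rogers' theorem, and they raised the possibility of finer estimates.

For large radii, (1) is superseded by the general bounds of Section 1. For radii close to $\frac12$, no exponential improvement of (1) seems
to have been published. Such an improvement has to exploit the diameter of $\Omega$, because (1) simply covers the whole sphere. However, a
set of diameter 1 may be spread over a small sphere very evenly. Our main result says that (1) can nevertheless be improved at every radius,
and by a fixed proportion of the exponent.

\vskip+0.2cm

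\noindent {\bf Theorem 1.} {\it For every $r>\frac12$ there are $d_0=d_0(r)$ and $\eta=\eta(r)>0$ with the following property. If $d\ge d_0$,
then any set of diameter 1 contained in a ball of radius $r$ in $\R^d$ can be divided into at most $(2r)^{4d/5}$ parts of diameter at most
$1-\eta$. In particular, $f_r(d)\le(2r)^{4d/5}$ for $d\ge d_0$.}

\vskip+0.2cm

The proof gives a more precise bound, which is uniform in $r$ and $d$. By Jung's theorem \cite{Jung}, every set of diameter 1 lies in a ball
of radius $\frac1{\sqrt2}$, so larger radii need not be considered. For $\frac12\le r\le\frac1{\sqrt2}$ put
$$
u(r)=\frac{5r^2-\sqrt{25r^4-16r^2+4}}{2}.
\eqno{(2)}
$$

\vskip+0.2cm

\noindent {\bf Theorem 2.} {\it There is an absolute constant $C$ such that the following holds for all $d\ge2$ and
$\frac12\le r\le\frac1{\sqrt2}$. If $\Omega\subset\R^d$ has diameter 1 and lies in a ball of radius $r$, then}
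$$
f(\Omega)\le d^{C}\,(1+u(r))^{d/2}\,e^{C\sqrt{u(r)\,d\ln d}} .
$$

\vskip+0.2cm

The function $u$ increases from $0$ to $\frac12$. The new base $\sqrt{1+u(r)}$ is smaller than both $2r$ and $\sqrt{3/2}$ whenever
$\frac12<r<\frac1{\sqrt2}$. For $r\le0.62$ it is also smaller than $1.166374$. Here are some values, rounded up.
$$
\begin{array}{c|ccccc}
r & 0.51 & 0.55 & 1/\sqrt3 & 0.6 & \sqrt{3/8}\\ \hline
2r & 1.0200 & 1.1000 & 1.1548 & 1.2000 & 1.2248\\
\sqrt{1+u(r)} & 1.0158 & 1.0746 & 1.1102 & 1.1366 & 1.1498
\end{array}
$$

Uniformity allows the radius to tend to $\frac12$. For $r=\frac12+\varphi$ with small $\varphi$, the exponent in the covering bound is about
$2\varphi d$. We lower it in a range that includes the radii considered in \cite{KR}.

\vskip+0.2cm

\noindent {\bf Theorem 3.} {\it Let $r=r(d)=\frac12+\varphi(d)$, where $\varphi\to0$ and $\frac{\varphi d}{\ln d}\to\infty$. Then}
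$$
\ln f_r(d)\le\left(\frac85+o(1)\right)\varphi d .
$$

\vskip+0.2cm

Both (1) and the theorem of Bourgain and Lindenstrauss come from coverings by balls. One may ask whether a covering adapted to $\Omega$ could
also give Theorem 1. For small radii it cannot. Let $g_r(d)$ be the least number of balls of diameter 1 that suffices to cover any subset of
$S_r^{d-1}$ of diameter 1.

\vskip+0.2cm

\noindent {\bf Theorem 4.} {\it If $\frac12<r<\frac1{\sqrt3}$ is fixed, then $g_r(d)=(2r+o(1))^d$.}

\vskip+0.2cm

Thus, on all these spheres, Borsuk's problem needs exponentially fewer parts than the problem of covering by balls. Theorem 4 is an easy
adaptation of a construction of A. Arman, A. Bondarenko and A. Prymak \cite{ABP}, which corresponds to $r=\frac1{\sqrt3}$.

We should say what is not proved. We do not determine the growth rate of $f_r(d)$, and we give no new lower bound for it. We also do not
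improve the bound for $f(d)$ itself: at $r=\frac1{\sqrt2}$, Theorem 2 only recovers the base $\sqrt{3/2}$.

The idea of the proof is as follows. We observe a random point of $\Omega$ through Gaussian noise. Suppose that all subsets of smaller
diameter have very small measure. Then the points compatible with the observation can be paired up along near-diameters. Hence, from a typical
point, one can move along a near-diameter and steer the move by a prescribed Gaussian vector. Steering in opposite ways from the two ends of a
near-diameter produces two points at distance greater than 1, which is impossible.

This scheme has ancestors in the analysis of semidefinite relaxations. Karger, Motwani and Sudan \cite{KMS} select independent sets by a
Gaussian direction. Arora, Rao and Vazirani \cite{ARV} and Arora, Chlamt\'a\v{c} and Charikar \cite{ACC} chain the matchings that obstruct
such a selection. The ingredients we add are the exactly symmetric pairing of Subsection 3.2 and the inequality of Subsection 3.3, which that
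symmetry makes possible.

\vskip+0.2cm

Theorems 1 and 2 are proved in Section 3, Theorem 3 in Section 4, and Theorem 4 in Section 5. Section 6 describes a case in which our estimate
is exact. Section 7 points out where it may lose.

\section{Proofs of Theorems 1 and 2}

It costs nothing to prescribe an upper bound $b$ for the diameters of the parts, and we shall use this freedom in Section 6. For Theorems 1
and 2, only $b=1$ is needed. Let
$$
\frac12\le r\le\frac1{\sqrt2},\qquad \sqrt2\,r\le b\le1,\qquad z_0=\frac{b^2}{2r^2}-1 .
$$
Then $1\le b^{-2}\le2$ and $0\le z_0\le1$. The left-hand side of the equation
$$
(2-T)(b^{-2}-2T)=2z_0^2
\eqno{(3)}
$$
decreases from $2b^{-2}$ to $0$ on the interval $\left[0,\frac12b^{-2}\right]$. So (3) has exactly one root $T_0$ in this interval. Put
$$
u=u(r,b)=\frac{T_0}{1+z_0}.
$$
Note that $0\le u\le T_0\le1$.

\vskip+0.2cm

\noindent {\bf Proposition.} {\it Let $0<\eps\le\frac12$, and let
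$$
M=(1+u+\eps)^{d/2}\exp\left(3\sqrt{(u+\eps)\,d\,\ln\frac{160}{\eps}}\right).
$$
Any set $\Omega\subset\R^d$ of diameter at most 1 that lies in a ball of radius $r$ can be divided into at most
$$
1+\frac{80\,dM}{\eps}\ln\frac{480}{\eps}
$$
parts of diameter at most $b\left(1-\frac{\eps}{240}\right)$.}

\vskip+0.2cm

We assume that the ball is centred at the origin. In Subsection 3.1 we reduce the Proposition to finding large independent sets in a finite
graph. In Subsection 3.2 we construct a random pair of vertices. In Subsection 3.3 we state the key lemma and deduce from it the Proposition
and both theorems. The lemma is proved in Subsection 3.4.

\subsection{Passing to a finite graph}

Put $\eta=\frac{\eps}{240}$. Let $V$ be a maximal subset of $\Omega$ whose points are at mutual distances greater than $b\eta$. Comparing
volumes, we get
$$
|V|\le\left(1+\frac{2r}{b\eta}\right)^d\le\left(\frac{480}{\eps}\right)^d .
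\eqno{(4)}
$$
Every point of $\Omega$ is within distance $b\eta$ of $V$.

Join two points of $V$ by an edge if their distance exceeds $b(1-3\eta)$. If $I\subset V$ is independent, then the points of $\Omega$ within
distance $b\eta$ of $I$ form a set of diameter at most $b(1-\eta)$. So it is enough to cover $V$ by the required number of independent sets.

Fix a non-empty $U\subset V$, and let $\mu$ be the uniform probability measure on $U$. Denote by $\alpha$ the largest $\mu$-measure of an
independent subset of $U$. We shall prove that
$$
\alpha\ge\frac{\eps}{80M}.
\eqno{(5)}
$$
Given (5) for every $U$, we repeatedly remove a largest independent set from the uncovered part of $V$. After $k$ steps at most
$|V|e^{-k\eps/(80M)}$ vertices remain. Together with (4), this yields the Proposition.

\subsection{Construction of a random pair}

Throughout, a {\it Gaussian vector} is a centred normal vector in $\R^d$ with covariance matrix $\frac1d\,{\rm Id}$. Its mean squared length
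is 1. Define $\tau>0$ by
$$
\tau^2=\frac{2(T_0+\eps)}{b^2}.
$$
Let $x$ have distribution $\mu$, let $Z$ be an independent Gaussian vector, and put
$$
v=\tau x+Z .
$$
Write $\mu_v$ for the conditional distribution of $x$ given $v$. Each weight $\mu_v(p)$, $p\in U$, is a positive continuous function of $v$.

For every $v$ we pair up as much of $\mu_v$ as a greedy procedure allows. Give each vertex $p\in U$ the capacity $\mu_v(p)$, and go through
the edges inside $U$ in a fixed order. At an edge $\{p,q\}$, let $\pi_v(p,q)=\pi_v(q,p)$ be the smaller of the two current capacities, and
subtract this number from both. At the end, let $\pi_v(p,p)$ be the capacity left at $p$. All other values of $\pi_v$ are zero.

Then $\pi_v$ is a symmetric probability distribution on $U\times U$ with marginals $\mu_v$, and it depends continuously on $v$. The set
$$
I(v)=\{p\in U:~\pi_v(p,p)>0\}
$$
is independent, since every edge has an end whose capacity is exhausted.

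Now introduce a random vertex $y$ so that, given $v$, the pair $(x,y)$ has distribution $\pi_v$. The triples $(x,y,v)$ and $(y,x,v)$ are
identically distributed. Moreover, either $x$ and $y$ are adjacent, or $x=y\in I(v)$. Let us show that the second possibility is rare when
$\alpha$ is small:
$$
\Prob(x=y)\le\frac{\eps}{80}+M\alpha .
\eqno{(6)}
$$

Put
$$
\sigma=\tau^2r^2=\frac{T_0+\eps}{1+z_0}\le u+\eps\le\frac32 .
$$
Let $\psi$ be the density of $\sqrt{1+\sigma}\,Z$. Let $L(x,v)$ be the conditional density of $v$ given $x$, divided by $\psi(v)$. Since
$|x|\le r$, we have $|v|^2\le\sigma+2\tau\ip xZ+|Z|^2$. Therefore
$$
\ln L=\frac d2\ln(1+\sigma)+\frac d2\left(\frac{|v|^2}{1+\sigma}-|Z|^2\right)
\le\frac d2\ln(1+\sigma)+\frac{\frac12\sigma d\,(1-|Z|^2)+d\tau\ip xZ}{1+\sigma}.
$$

Take $t=\ln\frac{160}{\eps}$. The variable $d|Z|^2$ has the $\chi^2$ distribution with $d$ degrees of freedom, and so
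$$
\Prob\left(d\,(1-|Z|^2)>2\sqrt{dt}\right)\le e^{-t}
$$
(see \cite[Lemma 1]{LM}). Given $x$, the variable $d\tau\ip xZ$ is centred normal with variance at most $\sigma d$. Hence it exceeds
$\sqrt{2\sigma dt}$ with probability at most $e^{-t}$. Outside these two events,
$$
\ln L\le\frac d2\ln(1+\sigma)+\sigma\sqrt{dt}+\sqrt{2\sigma dt}\le\frac d2\ln(1+\sigma)+3\sqrt{\sigma dt}\le\ln M .
$$
Thus $\Prob(L>M)\le2e^{-t}=\frac{\eps}{80}$. On the other hand,
$$
\Prob\left(x\in I(v),~L\le M\right)\le M\int_{\R^d}\mu(I(v))\,\psi(v)\,dv\le M\alpha .
$$
The last two estimates give (6).

\subsection{Lower bound for $\alpha$}

The condition $\diam\Omega\le1$ enters through the following statement. We write $s_+=\max\{s,0\}$.

\vskip+0.2cm

\noindent {\bf Lemma.} {\it Let $U\subset\R^d$ be a finite set of diameter at most 1, and let $\tau>0$. Suppose that random vectors
$x,y\in U$ and $v\in\R^d$ have the following two properties.
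\begin{enumerate}
\item[(a)] The triples $(x,y,v)$ and $(y,x,v)$ are identically distributed.
\item[(b)] The difference $v-\tau x$ is a Gaussian vector independent of $x$.
\end{enumerate}
Assume that $\ell=\E|x-y|^2>0$, and put
$$
R^2=\E|x-\E x|^2,\qquad z=\frac{\ell}{2R^2}-1,\qquad T=\frac{\tau^2\ell}{2}.
$$
Then, for every $a\in[0,1]$,}
$$
(z+aT)_+^2+2(1-a^2)T\le\frac1\ell .
\eqno{(7)}
$$

\vskip+0.2cm

We apply the Lemma to the triple from Subsection 3.2, with
$$
a=\frac{z_0}{2-T_0}.
$$
Equation (3) gives $a^2=\frac{b^{-2}-2T_0}{4-2T_0}\le\frac{b^{-2}}4\le\frac12$. It also gives
$$
z_0+aT_0=2a,\qquad 4a^2+2(1-a^2)T_0=b^{-2}.
\eqno{(8)}
$$

Put $\gamma=\frac{\eps}{20}$, and suppose that $\ell\ge b^2(1-\gamma)$. Since $R^2\le\E|x|^2\le r^2$, we have
$$
z\ge(1-\gamma)(1+z_0)-1\ge z_0-2\gamma .
$$
Similarly,
$$
T\ge(1-\gamma)(T_0+\eps)\ge T_0+\eps-2\gamma=T_0+18\gamma .
$$
By the first identity in (8),
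$$
(z+aT)_+^2\ge(2a-2\gamma)_+^2\ge4a^2-8a\gamma\ge4a^2-6\gamma .
$$
Also $2(1-a^2)\ge1$. So, by the second identity in (8), the left-hand side of (7) is at least $b^{-2}+12\gamma$. But the right-hand side is at
most $b^{-2}(1+2\gamma)\le b^{-2}+4\gamma$. This contradiction shows that
$$
\ell<b^2\left(1-\frac{\eps}{20}\right).
$$

If $x\ne y$, then $|x-y|>b(1-3\eta)$. Hence
$$
\ell\ge b^2(1-6\eta)\left(1-\Prob(x=y)\right)\ge b^2\left(1-\frac{\eps}{40}-\Prob(x=y)\right).
$$
Comparing the two bounds for $\ell$, we obtain $\Prob(x=y)>\frac{\eps}{40}$. Now (6) implies (5), and the Proposition follows.

\vskip+0.2cm

It remains to deduce the theorems. Let $b=1$, and write $w=4r^2-1\in[0,1]$. Then $z_0=\frac{1-w}{1+w}$ and $T_0=\frac{2u}{1+w}$. Substituting
these into (3), we find that $u$ is the smaller root of the polynomial
$$
P(s)=4s^2-5(1+w)s+4w .
\eqno{(9)}
$$
So $u(r,1)$ is the function $u(r)$ from (2).

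Take $\eps=\frac1d$ in the Proposition. Then
$$
M\le e^{1/2}(1+u)^{d/2}\exp\left(3\sqrt{ud\ln(160d)}+3\sqrt{\ln(160d)}\right),
$$
and Theorem 2 is proved.

For Theorem 1 we may assume, by Jung's theorem, that $\frac12<r\le\frac1{\sqrt2}$. Thus $0<w\le1$. Put $s_0=\frac45w-\frac2{25}w^2$. We have
$$
\frac{P(s_0)}{w}=4w\left(\frac45-\frac{2w}{25}\right)^2-(1+w)\left(4-\frac{2w}5\right)+4
\le\frac{64}{25}w-\frac{18}5w+\frac25w^2<0 .
$$
Therefore $u<s_0$. Taylor's formula gives $1+s_0\le(1+w)^{4/5}$, and so
$$
1+u<(2r)^{8/5}.
$$
Fix $\eps=\eps(r)\in\left(0,\frac12\right]$ with $1+u+\eps<(2r)^{8/5}$. The Proposition provides a partition into
$(1+u+\eps)^{d/2}e^{O(\sqrt d)}$ parts of diameter at most $1-\frac{\eps}{240}$. For large $d$ this number is less than $(2r)^{4d/5}$.
Theorem 1 is proved.

\subsection{Proof of Lemma}

Replacing $x,y,v$ by $x-\E x$, $y-\E x$, $v-\tau\E x$ changes neither the hypotheses nor the conclusion. So let $\E x=\E y=0$. Then
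$$
\E|x|^2=\E|y|^2=R^2,\qquad \E\ip xy=R^2-\frac\ell2=-zR^2 .
\eqno{(10)}
$$

Put $Z_x=v-\tau x$ and $Z_y=v-\tau y$. By (a), the vector $Z_y$ is Gaussian and independent of $y$. Define
$$
F(x,Z_x)=\E\left(y\mid x,Z_x\right),
$$
choosing the function $F$ so that all its values lie in $\conv U$. Note that $\conv U$ has diameter at most 1.

We first measure how strongly the partner $y$ is correlated with the noise $Z_x$. Properties (a) and (b) give
$\E\ip yv=\E\ip xv=\tau R^2$. Hence
$$
W:=\E\ip{F(x,Z_x)}{Z_x}=\E\ip yv-\tau\,\E\ip xy=\frac{\tau\ell}2 .
\eqno{(11)}
$$
In particular, $2W^2=\ell T$.

Let $N$ be a Gaussian vector independent of $(x,y,v)$, and let $c=\sqrt{1-a^2}$. We perturb the two noises in opposite directions:
$$
Z_x'=aZ_x+cN,\qquad Z_y'=aZ_y-cN .
$$
Each of the pairs $(x,Z_x')$ and $(y,Z_y')$ has the same distribution as $(x,Z_x)$. Consider the vector
$$
D=F(x,Z_x')-F(y,Z_y').
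$$
It is the difference of two points of $\conv U$, so $|D|\le1$. We shall estimate its components along $N$ and along $y-x$. Observe that the
substitution $(x,y,v,N)\mapsto(y,x,v,-N)$ preserves the joint distribution and interchanges the two terms of $D$.

\paragraph{The component along $N$.} The vectors $x$, $Z_x$, $N$ are independent, and so $\E(N\mid x,Z_x')=cZ_x'$. By the symmetry just
mentioned and by (11),
$$
\E\ip DN=2\,\E\ip{F(x,Z_x')}{N}=2cW .
\eqno{(12)}
$$

\paragraph{The component along $y-x$.} For square-integrable $\R^d$-valued functions $\Phi,\Psi$ of $(x,Z_x)$, put
$$
B(\Phi,\Psi)=\E\ip{\Phi(x,Z_x)}{\Psi(x,Z_x')} .
$$
This bilinear form is symmetric and positive semidefinite. Indeed, $(Z_x,Z_x')$ is independent of $x$ and is distributed as
$$
\left(\sqrt a\,G+\sqrt{1-a}\,G_1,~\sqrt a\,G+\sqrt{1-a}\,G_2\right),
$$
where $G,G_1,G_2$ are independent Gaussian vectors. Given $x$ and $G$, the two entries are independent and identically distributed. Thus
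$B(\Phi,\Psi)$ is the mean scalar product of the conditional expectations of $\Phi$ and $\Psi$ given $(x,G)$.

Write
$$
F(x,Z_x)=-zx+WZ_x+H(x,Z_x).
$$
By (10) and (11), $\E\ip Hx=0$ and $\E\ip H{Z_x}=0$. Regard $x$ and $Z_x$ themselves as functions of $(x,Z_x)$. Then
$$
B(H,x)=\E\ip Hx=0,\qquad B(H,Z_x)=a\,\E\ip H{Z_x}=0,\qquad B(x,Z_x)=0,
$$
while $B(x,x)=R^2$ and $B(Z_x,Z_x)=a$. Consequently,
$$
B(F,F)=z^2R^2+aW^2+B(H,H)\ge z^2R^2+aW^2 .
\eqno{(13)}
$$

Since $N$ is independent of $(x,y,v)$, we have $\E(y\mid x,Z_x,N)=F(x,Z_x)$. Therefore
$$
\E\ip y{F(x,Z_x')}=B(F,F).
$$
Also $\E\ip x{F(x,Z_x')}=\E\ip xy=-zR^2$. Using the symmetry again, together with (13) and the identity $2R^2(1+z)=\ell$, we get
$$
\E\ip D{y-x}=2\,\E\ip{F(x,Z_x')}{y-x}\ge2\left(z^2R^2+aW^2+zR^2\right)=\ell\,(z+aT).
\eqno{(14)}
$$

\paragraph{Conclusion.} The random vectors $N$ and $(y-x)/\sqrt\ell$ are orthonormal with respect to the scalar product $\E\ip\cdot\cdot$.
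Bessel's inequality, (12) and (14) now give
$$
1\ge\E|D|^2\ge\ell\,(z+aT)_+^2+4c^2W^2=\ell\left((z+aT)_+^2+2(1-a^2)T\right).
$$
This is (7), and the Lemma is proved.

\section{Proof of Theorem 3}

Let $r=\frac12+\varphi$, so that $w=4r^2-1=4\varphi+4\varphi^2$. The smaller root of the polynomial (9) is
$$
u(r)=\frac45w+O(w^2)=\frac{16}5\varphi+O(\varphi^2).
$$
Theorem 2 therefore yields
$$
\ln f_r(d)\le\frac85\varphi d+O\left(\varphi^2d+\sqrt{\varphi d\ln d}+\ln d\right).
$$
Since $\varphi\to0$ and $\ln d=o(\varphi d)$, the error term is $o(\varphi d)$. The proof is complete.

\section{Proof of Theorem 4}

Define $\theta$ by $2r\sin\frac\theta2=1$, with $\theta<\pi$. The assumption on $r$ means that $\frac{2\pi}3<\theta<\pi$. Let $\omega(\beta)$
be the normalized measure of a cap of angular radius $\beta$. For a fixed $\beta\in\left(0,\frac\pi2\right)$ one has
$\omega(\beta)=(\sin\beta+o(1))^d$.

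A cap of angular radius $\frac\theta2$ lies in a ball of diameter 1. By Rogers' theorem \cite{Rog}, the sphere can be covered by
$(2r+o(1))^d$ such caps. This is the upper bound.

For the lower bound we use random deletion, as in \cite{ABP}. Two independent uniform points of $S_r^{d-1}$ are at distance greater than 1
with probability $q=\omega(\pi-\theta)=(\sin\theta+o(1))^d$. Choose $n=\left\lfloor\frac1{8q}\right\rfloor$ independent uniform points. The
expected number of pairs at distance greater than 1 is at most $\frac n{16}$. So, with probability at least $\frac34$, there are at most
$\frac n4$ such pairs.

Fix $\kappa>0$ with $\frac\theta2+\kappa<\frac\pi2$, and take an angular $\kappa$-net on the sphere with $e^{O(d)}$ points. A ball of
diameter 1 meets the sphere within a cap of angular radius $\frac\theta2$. Hence it meets the sphere within one of the caps of angular radius
$\frac\theta2+\kappa$ centred at the points of the net. The expected number of chosen points in each of these caps is
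$$
m=n\,\omega\left(\frac\theta2+\kappa\right).
$$
This number is exponentially large in $d$, because $\sin\theta=2\sin\frac\theta2\cos\frac\theta2<\sin\frac\theta2$. By Chernoff's inequality,
the probability that some of these caps contains more than $2m$ points is at most $e^{O(d)-m/3}=o(1)$.

Thus, for large $d$, there is a choice with at most $\frac n4$ pairs at distance greater than 1 and at most $2m$ points in any ball of
diameter 1. Delete one point from each such pair. The remaining set has at least $\frac{3n}4$ points and diameter at most 1. To cover it, one
needs at least
$$
\frac{3n}{8m}=\left(\frac1{\sin\left(\frac\theta2+\kappa\right)}+o(1)\right)^d
$$
balls of diameter 1.

If the diameter of the set is less than 1, add one more point. Move it along the sphere from a point of the set towards the antipode of that
point, and stop when the diameter becomes 1. Since $\kappa$ is arbitrarily small and $1/\sin\frac\theta2=2r$, Theorem 4 is proved.

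\section{A case in which the Proposition is exact}

Let $r=\frac12$ and $\frac1{\sqrt2}\le b<1$. Then $z_0=2b^2-1$, and the root of (3) is $T_0=2(1-b^2)$. Hence
$$
1+u\left(\tfrac12,b\right)=b^{-2}.
$$
With $\eps=\frac1d$, the Proposition divides the ball of diameter 1 into $\left(\frac1b+o(1)\right)^d$ parts of diameter at most $b$. By the
isodiametric inequality, at least $b^{-d}$ parts are necessary. So the Proposition has the correct exponential order for $r=\frac12$ and all
these $b$. In particular, the right-hand side of (7) cannot be multiplied by a constant smaller than 1.

Near the point $r=\frac12$, $b=1$, equation (3) gives
$$
\frac12\ln\left(1+u\left(\tfrac12+\varphi,\,1-\delta\right)\right)=\delta+\frac85\varphi+O\left((\delta+\varphi)^2\right).
$$
For the covering of the whole sphere, the corresponding expression is $\delta+2\varphi$ to first order. The coefficient of $\delta$ is best
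possible by the above, and the gain is entirely in the coefficient of $\varphi$.

\section{Where the argument may lose}

We do not claim that the constant $\frac45$ in Theorem 1 is optimal. The proof of the Lemma discards two non-negative quantities. One is the
term $B(H,H)$ in (13). The other is the part of $D$ orthogonal to $N$ and $y-x$. Both are small only if the non-linear parts of
$F(x,Z_x')$ and $F(y,Z_y')$ nearly cancel in $D$, while $H$ is nearly uncorrelated with its own perturbation. A quantitative obstruction to
this would lower the constant.

For large $r$ there is a further possible loss. In Subsection 3.2 we compare the distribution of $v$ with a normal one, using only the fact
that $\Omega$ lies in a ball of radius $r$. The diameter of $\Omega$ plays no role in that step, and the results reported in \cite{N2} show
that Theorem 2 is not sharp near $r=\frac1{\sqrt2}$.

For small radii, the natural next problem is to find the value of
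$$
\limsup_{r\to\frac12+0}~\limsup_{d\to\infty}\frac{\ln f_r(d)}{d\ln(2r)} .
$$
By Theorem 4, the same expression with $g_r(d)$ in place of $f_r(d)$ equals 1. By Theorem 1, for $f_r(d)$ it is at most $\frac45$.

\end{document}
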